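\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\bf Confounder-robust causal discovery without perturbations, using the two alleles of a gene as proxy and instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perturb-seq can reveal a causal gene network despite unmeasured confounders. However, essentially every gene must be perturbed, and the guarantees for direct edges rest on a parametric model or on adequate proxies. We prove that unperturbed cells suffice if the two alleles of each gene are counted separately. Suppose that the alleles are conditionally independent draws from unknown one-parameter exponential families, and that other genes respond only to their total. Under mild non-degeneracy conditions, the counts then identify the directed acyclic graph and the outcome of every single or joint intervention. The regulatory functions are arbitrary continuous functions, and the confounders may have any dimension and act non-additively. The key condition is that no total is a sufficient statistic for its two alleles, and this condition cannot be dropped. For log-linear dynamics with Gaussian allelic noise, we prove that one snapshot identifies the steady-state network in the presence of feedback, delays and hidden driving processes. If the noise autocorrelation is known, it also identifies the time course of every response. Finally, we find the exact identified set under partial interventions, and show that order $\log p$ unperturbed cells recover a sparse log-linear network on $p$ genes. This rate is optimal, whereas a screen with one guide per cell and total counts needs order $p$ cells.
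\end{abstract}

\section{Introduction}

Which genes regulate which, and what would happen if some of them were silenced? Co-expression cannot answer these questions, because cell state and unmeasured regulators act on many genes at once. Perturb-seq addresses the difficulty by experiment, pairing CRISPR perturbations with single-cell sequencing \citep{dixit,replogle}.

Observational methods for learning a directed acyclic graph (DAG) either return an equivalence class \citep{spirtes} or restrict the mechanisms and the confounding \citep{shimizu,hoyer}. Interventions relax these restrictions. \citet{park} use guides as instruments and identify a log-linear DAG from Poisson counts under unmeasured confounding, when every gene is perturbed. \citet{zhangli} allow more general single-gene interventions in a latent linear Gaussian model, and show that full coverage is necessary in the worst case. \citet{zou} allow invalid instruments by using heteroscedasticity. \citet{chen} remove the parametric form, but need targeted interventions together with recorded proxies that block the confounding.

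\citet{park} close with three problems: networks that are only partly perturbed, regulation that unfolds in time, and regulation that depends on cellular context. The first has a negative answer in their model, since under arbitrary confounding almost no gene can be left unperturbed (Theorem~\ref{thm:partial}). For the second, snapshots have well-known limits \citep{weinreb}. Recent positive results assume a given DAG for a fully observed diffusion \citep{schwank}, or use interventions on a linear system \citep{saleh}.

In this paper we address all three problems with a source of randomization that is present in every diploid cell. The two alleles of a gene share their regulators and confounders, but fluctuate separately \citep{elowitz}. Sequencing can tell them apart at heterozygous sites \citep{deng,larsson}. We show that the way a total is split between the alleles can replace a perturbation of that gene.

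Our main result, Theorem~\ref{thm:main}, is nonparametric in the mechanisms and the confounders. It identifies the DAG and all interventional distributions from unperturbed cells, and determines which noise families make this possible. It needs no causal order, faithfulness, external instrument or recorded proxy. Theorem~\ref{thm:dyn} recovers a dynamic network with feedback from a single snapshot. Theorem~\ref{thm:partial} gives the identified set when some genes are perturbed and some are resolved into alleles. Theorem~\ref{thm:rate} gives the optimal number of cells. The price is a richer measurement and a model for allelic noise.

Several earlier ideas enter our arguments. The closest biological work is \citet{joly}, who engineer a passive reporter and derive a covariance identity whose violation shows that one gene affects another. Their dynamics are more general than ours, but the test gives neither direct edges nor effect sizes. Using idiosyncratic shocks to the parts of an aggregate as instruments is due to \citet{gabaix}, in linear models. \citet{arkh} remove group-level confounding by conditioning on a specified exponential-family statistic, under an overlap condition. Related strategies appear in \citet{miao} and \citet{weinstein}, and completeness of exponential families is a standard tool \citep{newey}. In Theorem~\ref{thm:main} the statistic is unknown, each group has only two members, overlap can fail, and the graph is itself the target.

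\section{A statistical framework for allele-resolved data}

\subsection{Motivation: allelic imbalance as a natural perturbation}

Suppose that the log expression of allele $h\in\{1,2\}$ of gene $j$ is $L_j+\epsilon_{jh}$. Here $L_j$ collects all regulators and confounders, and $\epsilon_{j1},\epsilon_{j2}$ are independent Gaussian variables of equal variance. With $\Delta_j=\epsilon_{j1}-\epsilon_{j2}$, the log of the total expression is
\[
L_j+\tfrac12(\epsilon_{j1}+\epsilon_{j2})+\log\{2\cosh(\Delta_j/2)\}.
\]
The last term depends only on the ratio of the two alleles, and it is independent of the other terms. It therefore acts as a randomized dose, given to every gene in every cell. The results below show how far this observation extends.

\subsection{Data observed and the measurement model}

Write $[p]=\{1,\dots,p\}$. Let $\mu_{jh}>0$ be the true expression of allele $h$ of gene $j\in[p]$, and let $\mu_j=\mu_{j1}+\mu_{j2}$ be the total. Following \citet{sarkar}, the counts are conditionally independent given all latent variables, with
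\begin{equation}\label{eq:pois}
Y_{jh}\sim\mathrm{Poisson}(\ell\mu_{jh}).
\end{equation}
A gene-specific capture rate shared by both alleles only changes units. A gene is \emph{resolved} if both counts are recorded. For an unresolved gene we see a single Poisson count for its total. We condition on observed covariates and on the depth $\ell$, and suppress them. In Theorems~\ref{thm:dyn} and~\ref{thm:rate}, $\ell$ may instead be unobserved and confounded.

\subsection{A structural model with arbitrary mechanisms and confounders}

Let $G$ be a DAG on $p$ resolved genes, with parent sets $pa(j)$. Let $U$ be a hidden random element of an arbitrary measurable space. Genes are generated in a topological order. Given $U$ and the preceding genes,
\begin{equation}\label{eq:sem}
\lambda_j=f_j(\mu_{pa(j)},U),\qquad
(\mu_{j1},\mu_{j2})\sim g_{j1}(\cdot\mid\lambda_j)\otimes g_{j2}(\cdot\mid\lambda_j).
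\end{equation}
We call $\lambda_j$ the \emph{activity} of gene $j$. The totals of any further, unresolved genes form a vector $W=w(\mu_1,\dots,\mu_p,U)$. The functions $f_j$ and $w$ are unknown, measurable in $U$ and continuous in the totals. In particular, $U$ may change the size and sign of an effect from cell to cell.

Unresolved and unmeasured genes may lie anywhere in the network. We substitute their equations and include their noise in $U$. An edge thus means an effect that is not mediated by the other resolved genes. For $J\subseteq[p]$, the intervention $do(\mu_J=z_J)$ replaces the totals of the genes in $J$ by constants. Its \emph{interventional law} is the resulting law of $W$ and of the alleles of the remaining genes.

\begin{assumption}[Allelic noise]\label{as:fam}
On an open interval $I_{jh}\subseteq(0,\infty)$,
\[
g_{jh}(a\mid\lambda)=\exp\{\lambda T_{jh}(a)+\alpha_{jh}(a)-\kappa_{jh}(\lambda)\},
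\]
where $T_{jh}$ is real analytic with $T_{jh}'>0$ and $\alpha_{jh}$ is smooth. The function $f_j$ takes values in the interior $\Lambda_j$ of the set where $\kappa_j=\kappa_{j1}+\kappa_{j2}$ is finite.
\end{assumption}

The intervals and the functions $T_{jh},\alpha_{jh}$ may all be unknown. They may differ between the alleles, which allows fixed \emph{cis} effects. We call gene $j$ \emph{informative} if $T_{j1}(a)+T_{j2}(b)$ is not a function of $a+b$. Equivalently, $T_{j1}$ and $T_{j2}$ are not affine functions with a common slope. This says that the total is not a sufficient statistic for the activity.

Informative examples include log-normal noise, gamma noise with regulated burst frequency \citep{friedman}, and the beta law of a two-state promoter with regulated activation rate \citep{raj}. In each of them $T_{jh}$ is a multiple of $\log a$. Gamma noise with a regulated scale common to both alleles is not informative.

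\section{Identifiability of the Causal Network}

\subsection{Arbitrary mechanisms and confounders}

We use two non-degeneracy conditions. Define
\[
F_j(s)=\log\E\exp\{s\lambda_j-\kappa_j(\lambda_j)\},\qquad s\in T_{j1}(I_{j1})+T_{j2}(I_{j2}).
\]
The proof of Lemma~\ref{lem:family} shows that $F_j$ is finite on this interval.

\begin{assumption}[Non-quadratic activity]\label{as:nq}
For each $j$, either $(T_{j1},T_{j2})$ is known, or $F_j''$ is not a polynomial of degree at most two in $F_j'$.
\end{assumption}

By \citet{morris}, the non-degenerate natural exponential families with quadratic variance function are, up to affine maps, the normal, Poisson, gamma, binomial, negative binomial and generalized hyperbolic secant families. Each has finite or unbounded support. Hence Assumption~\ref{as:nq} holds whenever $\lambda_j$ is bounded and has infinite support.

\begin{assumption}[Non-degenerate direct effect]\label{as:edge}
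For each $k\in pa(j)$, the law of $f_j(z_{pa(j)},U)$ is not constant in $z_k$, for some value of the other coordinates of $z$.
\end{assumption}

This is the analogue of a nonzero edge coefficient. Effects along different paths are allowed to cancel.

\begin{thm}[Identifiability without perturbations]\label{thm:main}
Consider models \eqref{eq:pois}--\eqref{eq:sem} that satisfy Assumption~\ref{as:fam}.
\begin{enumerate}
\item[(a)] Suppose that a model satisfies Assumption~\ref{as:nq} and that all its $p$ genes are informative. Then every model with the same law of counts has the same interventional law under $do(\mu_J=z_J)$, for every $J\subseteq[p]$ and every $z_J\in\prod_{j\in J}(I_{j1}+I_{j2})$. If both models satisfy Assumption~\ref{as:edge}, they have the same DAG.
\item[(b)] Let $p\ge2$, and fix allele families for which some gene $k$ is not informative. For any $j\ne k$, there are two models with these families that satisfy Assumptions~\ref{as:nq} and~\ref{as:edge} and have the same law of counts, such that one has no edges and the other has the edge $k\to j$.
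\end{enumerate}
\end{thm}

The proof is in Section~\ref{s:main}. It first recovers the unknown families from the joint density of the two alleles. It then fixes the totals at $z$. Within that slice, the split of each total acts as a proxy for the activity, and varying the splits reveals
\begin{equation}\label{eq:Q}
Q_z=\text{the law of }\bigl(f_1(z_{pa(1)},U),\dots,f_p(z_{pa(p)},U),\,w(z,U)\bigr).
\end{equation}
Here $U$ has its marginal law, so $Q_z$ is free of confounding. The parents of $j$ are the coordinates of $z$ on which the $j$th marginal of $Q_z$ depends. No search over causal orders is needed.

\subsection{Feedback and time-resolved effects}

We next let expression evolve in time, while each cell is measured only once, at time $0$. For $t\in\R$, let
\begin{equation}\label{eq:dyn}
\log\mu_{jh}(t)=L_j(t)+\epsilon_{jh}(t),\qquad
L_j(t)=\sum_{k=1}^p\int_{[0,\infty)}\log\mu_k(t-u)\,\Theta_{jk}(du)+U_j(t).
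\end{equation}
Each $\Theta_{jk}$ is an unknown finite signed measure. This covers cycles, autoregulation, delays, and linear mediation by proteins or hidden genes. The confounder $U(t)\in\R^p$ is any jointly measurable process with $\sup_t\E\|U(t)\|<\infty$. It need not be Markov, stationary or Gaussian.

\begin{assumption}[Stability and persistent noise]\label{as:dyn}
\leavevmode
\begin{enumerate}
\item[(i)] The matrix $\delta_0I-\Theta$ has a convolution inverse $H$ whose entries are finite signed measures on $[0,\infty)$, and $\log\mu(t)$ is the solution of \eqref{eq:dyn} that is bounded in $L^1$.
\item[(ii)] The pairs $(\epsilon_{j1},\epsilon_{j2})$ are stationary Gaussian processes with continuous paths. They are independent of each other and of $(U,\ell)$, and $\E|\log\ell|<\infty$.
\item[(iii)] The imbalance $\Delta_j=\epsilon_{j1}-\epsilon_{j2}$ has mean $m_j$, variance $v_j^2>0$, and autocorrelation $r_j(u)>0$ for all $u\ge0$.
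\end{enumerate}
\end{assumption}

The quantity $H_{kj}([0,t])$ is the response of $\log\mu_k$, after time $t$, to a sustained unit shift of $L_j$. Its limit $\bar H_{kj}=H_{kj}([0,\infty))$ is what a long knockdown experiment measures. The matrix $\bar\Theta=\Theta([0,\infty))$ contains the steady-state direct effects.

Let $\zeta_j=\{\Delta_j(0)-m_j\}/v_j$ and $V(y)=\log(1+e^y)$, and define
\[
\Phi_{kj}(x)=\E\bigl[\log\{\ell\mu_k(0)\}\,e^{x\zeta_j-x^2/2}\bigr],\qquad
\psi_j(x)=\E\,V\{m_j+v_j(x+\zeta_j)\}.
\]

\begin{thm}[Identifiability of the dynamics from one snapshot]\label{thm:dyn}
Under Assumption~\ref{as:dyn}, the law of the counts at time $0$ determines $\Phi_{kj}$ and $\psi_j$, even if $\ell$ is unobserved. For all $j,k\in[p]$ and $0\le s<2$,
\begin{equation}\label{eq:mellin}
\int_{[0,\infty)}r_j(u)^s\,H_{kj}(du)=
\frac{\int_0^\infty x^{1-s}\,\Phi_{kj}''(x)\,dx}{\int_0^\infty x^{1-s}\,\psi_j''(x)\,dx}.
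\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] $\bar H$ and $\bar\Theta=I-\bar H^{-1}$ are identifiable, with no knowledge of the $r_j$;
\item[(b)] if the $r_j$ are known and strictly decreasing, all the measures $H_{kj}$ and $\Theta_{jk}$ are identifiable.
\end{enumerate}
\end{thm}

For example, let gene $j$ relax at rate $\gamma_j$, so that $\Theta_{jk}(du)=\theta_{jk}\gamma_je^{-\gamma_ju}du$ and $r_j(u)=e^{-\gamma_ju}$. Part (a) identifies every $\theta_{jk}$ of a stable cyclic network without knowing the rates. The left side of \eqref{eq:mellin} is then the transfer function at $\gamma_js$. The imbalance thus serves as a clock as well as an instrument. Some outside information is needed in (b), because a snapshot cannot fix the unit of time.

\subsection{Partial interventions in the log-linear model}

We return to the static model of \citet{park}. Let $\mathcal P\subseteq[p]$ be the perturbed genes and $\mathcal R\subseteq[p]$ the resolved genes. With $\Theta=(\theta_{jk})$ acyclic, let
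\begin{equation}\label{eq:lin}
L_j=\sum_k\theta_{jk}\log\mu_k+\tau_jD_j+U_j,\qquad
\begin{cases}\log\mu_{jh}=L_j+\epsilon_{jh},&j\in\mathcal R,\\ \log\mu_j=L_j,&j\notin\mathcal R.\end{cases}
\end{equation}
The observed guide vector $D$ takes the values $0$ and $e_k$, $k\in\mathcal P$, each with positive probability, and $\tau_k\ne0$ for $k\in\mathcal P$. The vector $U\in\R^p$ has an arbitrary law and includes the noise of the unresolved genes. The variables $U$, $D$ and $\epsilon_{jh}$ are mutually independent. Each $\epsilon_{jh}$ has an unknown non-degenerate law, with a moment generating function that is finite near zero. No exponential family is assumed.

Put $B=(I-\Theta)^{-1}$. Call $j\in\mathcal R$ a \emph{gamma gene} if $e^{\epsilon_{j1}}$ and $e^{\epsilon_{j2}}$ have gamma laws with a common scale.

\begin{thm}[Identified set under partial interventions]\label{thm:partial}
Suppose that $\mathcal R\setminus\mathcal P$ contains no gamma gene, and let $\mathcal C=\mathcal P\cup\mathcal R$. The coefficient matrices compatible with the law of the data are exactly the acyclic $\Theta'$ with
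\begin{equation}\label{eq:idset}
(I-\Theta')Be_k=e_k\qquad\text{for all }k\in\mathcal C.
\end{equation}
This set equals $\{\Theta\}$ if and only if $\mathcal C=[p]$, or $\mathcal C$ omits one gene and that gene is a descendant of all the others. In every other case it contains matrices with different DAGs.
\end{thm}

The case $\mathcal R=\emptyset$ is close to known coverage conditions \citep{hyttinen,zhangli,peida}. The new content is that resolving a gene is worth exactly as much as perturbing it, for every admissible noise law outside the gamma family. That exception cannot be removed (Section~\ref{s:rate}).

\begin{rmk}[Remarks on the assumptions]
All our results use two biological restrictions. Hidden factors must reach the two alleles through a common activity, and other genes must respond only to the total. The first can fail under X inactivation, inherited monoallelic states or copy-number variation among cells. The second can fail if the alleles encode proteins with different functions. Both can be checked on any gene in $\mathcal P\cap\mathcal R$ that is not a gamma gene, since its guide and its alleles must give the same column of $B$.
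\end{rmk}

\section{DAG Estimation Based on Allele-Resolved Counts}

Consider \eqref{eq:lin} with all genes resolved, no perturbations, and $\epsilon_{jh}\sim N(m_{jh},\sigma_j^2)$. Put $m_j=m_{j1}-m_{j2}$. The depth $\ell$ is unobserved, and $(U,\ell)$ is independent of the noise. Let $\mathcal M$ be the class of such models in which each gene has at most $d\ge1$ parents, $\theta_{\min}\le|\theta_{jk}|\le M$ on the edges, and for all $j,k,h$,
\[
|B_{kj}|\le M,\quad |m_j|\le M,\quad M^{-1}\le\sigma_j\le M,\quad
\E(\ell\mu_{jh})^6\le M,\quad \E\log(\ell\mu_{jh})\ge-M.
\]
We take $0<\theta_{\min}\le1$. The out-degrees and the dependence within $(U,\ell)$ are unrestricted.

\subsection{Estimation of the total effects}

Fix $j$ and $k\ne j$, and let $Y_k=Y_{k1}+Y_{k2}$. Define the factorial moments
\[
a_{hh'}=\E\bigl[Y_{jh}(Y_{jh'}-1_{h=h'})\bigr],\qquad
b_{hh'}=\E\bigl[Y_{jh}(Y_{jh'}-1_{h=h'})Y_k\bigr].
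\]
For $\Delta\sim N(m,2\sigma^2)$, let
\[
\Psi(\beta;m,\sigma)=\frac{\E[\cosh\Delta\,\cosh^\beta(\Delta/2)]}{\E[\cosh^\beta(\Delta/2)]}.
\]
We show in Section~\ref{s:rate} that $\Psi$ is strictly increasing in $\beta$, and that
\begin{equation}\label{eq:mom}
m_j=\tfrac12\log\frac{a_{11}}{a_{22}},\qquad
\sigma_j^2=\tfrac12\log\frac{a_{11}a_{22}}{a_{12}^2},\qquad
\frac{b_{11}+b_{22}}{2b_{12}}=\Psi(B_{kj};m_j,\sigma_j).
\end{equation}

Given $N$ independent cells and $\delta\in(0,1)$, estimate each moment by the median of its means over $\lceil8\log(3p^2/\delta)\rceil$ equal blocks. Truncate the estimates below at $e^{-3M}$. Obtain $\hat m_j$ and $\hat\sigma_j^2$ from \eqref{eq:mom}, and project them onto their allowed ranges. Let $\hat B_{kj}\in[-M,M]$ minimize the absolute error in the last equation of \eqref{eq:mom}, and set $\hat B_{jj}=1$.

\subsection{Estimation of the parent sets}

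As in \citet{zhangli}, we invert the estimated response matrix under a sparsity constraint. Let $\hat\theta_j$ minimize
\[
\bigl\|(e_j-\theta)^\top\hat B-e_j^\top\bigr\|_\infty
\]
over vectors $\theta\in[-M,M]^p$ with at most $d$ nonzero entries and $j$th entry zero. This takes one linear program for each support. Set $\widehat{pa}(j)=\{k:|\hat\theta_{jk}|>\theta_{\min}/2\}$.

\begin{thm}[Number of cells]\label{thm:rate}
There are absolute constants $c,M_0>0$ and a constant $C=C(M,d)$ such that the following hold.
\begin{enumerate}
\item[(a)] Suppose that $p\ge2$ and $N\ge C\theta_{\min}^{-2}\log(p/\delta)$. For every model in $\mathcal M$, with probability at least $1-\delta$, all parent sets are recovered and
\[
\max_{j,k}|\hat\theta_{jk}-\theta_{jk}|\le\{C\log(p/\delta)/N\}^{1/2}.
\]
\item[(b)] Let $p\ge4$ and $M\ge M_0$. Any estimator based on unperturbed allele counts that recovers the DAG with probability at least $3/4$ throughout $\mathcal M$ needs $N\ge c\,\theta_{\min}^{-2}\log p$.
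\item[(c)] Let $M\ge M_0$. Any procedure with the same guarantee that perturbs at most one gene per cell, possibly adaptively, and observes only total counts, needs $N\ge\lfloor p/2\rfloor/2$.
\end{enumerate}
\end{thm}

The gap between (a) and (c) arises because each cell carries an imbalance at every gene but only one guide. Part (c) does not cover screens with many guides per cell.

\section{Discussion}

We have shown that counting alleles separately can replace the perturbation of genes in causal discovery under unmeasured confounding. In acyclic networks this holds for arbitrary, context-dependent mechanisms. In log-linear networks it also holds with feedback and delays, and it recovers response times from cells that are measured once. Theorem~\ref{thm:partial} suggests a design in which guides are spent on genes without usable heterozygous sites, and on a validation set.

The results have limits. They are theoretical, and we report no simulation or data analysis. Theorems~\ref{thm:main} and~\ref{thm:dyn} invert Laplace transforms, so estimation at that level of generality may be slow, and we prove a rate only for the static log-linear model. The constant in Theorem~\ref{thm:rate}(a) deteriorates when allelic noise or sequencing depth is small. Whether one snapshot can identify a network that has nonlinear dynamics, feedback and arbitrary confounding all at once remains open.

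\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material: Proofs}

We use the following standard fact.

\medskip\noindent\textbf{(L)} \emph{The Laplace transform of a positive measure on $\R^n$ is finite on a convex set and analytic in its interior. Two such measures coincide if their transforms are finite and equal almost everywhere on a nonempty open box.}
\medskip

If counts $Y_i$ are conditionally independent Poisson variables with means $\xi_i$, then $\E\prod_i(1-t_i)^{Y_i}=\E\exp(-\sum_it_i\xi_i)$ for $t\in(0,1)^n$. By (L), the law of the counts determines the joint law of the means. We may therefore work with the law of the expression levels, multiplied by $\ell$ when $\ell$ is unobserved.

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

Tildes denote a second model with the same law of counts.

\begin{lem}[Identification of the families]\label{lem:family}
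Under Assumption~\ref{as:nq} for the first model, there are constants $c_j>0$ and $c_j'$ such that $\tilde g_{jh}(\cdot\mid\lambda)=g_{jh}(\cdot\mid c_j\lambda-c_j')$ for $h=1,2$.
\end{lem}

\begin{proof}
Drop the index $j$. The pair of alleles has density
\[
\pi(a,b)=\exp\{\alpha_1(a)+\alpha_2(b)+F(s)\},\qquad s=T_1(a)+T_2(b),
\]
on $I_1\times I_2$. The density is finite almost everywhere. By (L), $F$ is finite and analytic on the whole open interval of values of $s$. Thus $\pi$ is smooth and positive, and both models have the same intervals and the same $\pi$. Following the use of mixed derivatives of log densities in \citet{zhanghyv}, put
\begin{equation}\label{eq:omega}
\omega=\partial_a\partial_b\log\pi=T_1'(a)T_2'(b)F''(s).
\end{equation}

We first show that $\tilde T_h=cT_h+d_h$ with a common $c>0$. This is trivial if the statistics are known. Otherwise $\lambda$ is not constant, by Assumption~\ref{as:nq}, so $F''>0$ and $\omega>0$. Define
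\[
K(a,b)=\frac{\partial_a\partial_b\log\omega}{\omega}=\rho(s),\qquad
\rho=\frac{(\log F'')''}{F''}.
\]
If $\rho$ were a constant $\rho_0$, then $F'''=(\rho_0F'+\rho_1)F''$ for some constant $\rho_1$. Integrating gives $F''=\rho_0F'^2/2+\rho_1F'+\rho_2$, which is excluded. So the analytic function $\rho'$ has isolated zeros, and $\partial_bK\ne0$ on a dense set.

The function $K$ depends only on $\pi$. Hence it also equals $\tilde\rho\{\tilde T_1(a)+\tilde T_2(b)\}$, and on that dense set
\[
\frac{T_1'(a)}{T_2'(b)}=\frac{\partial_aK}{\partial_bK}=\frac{\tilde T_1'(a)}{\tilde T_2'(b)}.
\]
By continuity, $\tilde T_1'(a)/T_1'(a)=\tilde T_2'(b)/T_2'(b)$ for all $a,b$. Both sides therefore equal a constant $c>0$.

Now \eqref{eq:omega} shows that $\tilde F(cs+d_1+d_2)-F(s)$ has zero second derivative. It equals $c's$ plus a constant. Comparing the two expressions for $\log\pi$ and separating the variables shows that $\tilde\alpha_h-\alpha_h+c'T_h$ is constant. Hence $\tilde g_h(a\mid\lambda)$ is proportional to $\exp\{(c\lambda-c')T_h(a)+\alpha_h(a)\}$.
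\end{proof}

\begin{lem}[Variation of the split]\label{lem:split}
Let gene $j$ be informative. For all but countably many $z\in I_{j1}+I_{j2}$, the function $s_j(b;z)=T_{j1}(b)+T_{j2}(z-b)$ is not constant in $b\in I_{j1}\cap(z-I_{j2})$.
\end{lem}

\begin{proof}
Otherwise there are distinct exceptional values $z_n$ converging to an exceptional value $z\in I_{j1}+I_{j2}$. Fix $b\in I_{j1}\cap(z-I_{j2})$. For large $n$ we have $T_{j2}'(z_n-b)=T_{j1}'(b)$. By analyticity, $T_{j2}'$ is constant. Then $T_{j1}'$ equals the same constant on an interval, and hence everywhere. This contradicts informativeness.
\end{proof}

\begin{proof}[Proof of part (a)]
Replace $\tilde f_j$ by $c_j\tilde f_j-c_j'$. This changes neither the DAG nor any interventional law. By Lemma~\ref{lem:family}, both models now have the same families. Write $g_j(a_j\mid\lambda)=g_{j1}(a_{j1}\mid\lambda)g_{j2}(a_{j2}\mid\lambda)$ and $z_j=a_{j1}+a_{j2}$.

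\emph{Step 1: the observed density.} Given $U=u$, the alleles have joint density $\prod_jg_j\{a_j\mid f_j(z_{pa(j)},u)\}$, by the chain rule in a topological order. Let $A$ be a Borel set of values of $W$. Integrating over $u$, the alleles have the following sub-density on the event $W\in A$:
\begin{equation}\label{eq:obs}
\int 1_A(w)\prod_{j=1}^pg_j(a_j\mid\lambda_j)\,Q_z(d\lambda,dw).
\end{equation}
The causal order no longer appears. The same formula holds in the second model with $\tilde Q_z$.

\emph{Step 2: recovery of $Q_z$.} Use the coordinates $a_j=(b_j,z_j-b_j)$, which have Jacobian one. Let $A$ range over the rational rectangles and the whole space. By Fubini's theorem, for almost every $z$, the two versions of \eqref{eq:obs} are finite and equal for almost every $b$ and all these $A$. Fix such a $z$, outside the null set given by Lemma~\ref{lem:split}. After removing the common factors $e^{\alpha_{jh}}$, expression \eqref{eq:obs} becomes
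\[
\int\exp\Bigl\{\sum_j\lambda_js_j(b_j;z_j)\Bigr\}\,e^{-\sum_j\kappa_j(\lambda_j)}\,Q_z(d\lambda\times A).
\]
Each $s_j(\cdot\,;z_j)$ has a nonzero derivative on some interval. So $b\mapsto(s_j(b_j;z_j))_{j\in[p]}$ maps some open box diffeomorphically onto an open box. By (L), $Q_z(\cdot\times A)=\tilde Q_z(\cdot\times A)$ for each $A$. Hence $Q_z=\tilde Q_z$ for almost every $z$.

Since $f_j$ and $w$ are continuous in $z$, dominated convergence shows that $Q_z$ is weakly continuous in $z$. The same holds for $\tilde Q_z$. Thus $Q_z=\tilde Q_z$ for every $z\in\prod_j(I_{j1}+I_{j2})$.

\emph{Step 3: interventions and edges.} Apply Step 1 to the system under $do(\mu_J=z_J)$. The remaining alleles have sub-density
\[
\int 1_A(w)\prod_{j\notin J}g_j(a_j\mid\lambda_j)\,Q_z(d\lambda,dw)
\]
on $W\in A$, where $z_j=a_{j1}+a_{j2}$ for $j\notin J$. This is the same in both models. Finally, the $j$th marginal of $Q_z$ does not depend on $z_k$ for $k\notin pa(j)$. Under Assumption~\ref{as:edge}, it does depend on $z_k$ for $k\in pa(j)$. So the DAGs agree.
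\end{proof}

\begin{proof}[Proof of part (b)]
Let $U=(U_1,\dots,U_p)$ have independent uniform coordinates on $[0,1]$. Let $\iota_l:[0,1]\to\Lambda_l$ be increasing and affine. In both models, take $\lambda_l=\iota_l(U_l)$ for $l\ne j$, and take $W$ constant. In the first model, take $\lambda_j=\iota_j(U_k)$. This model has no edges.

Since $k$ is not informative, $T_{k1}(a)+T_{k2}(b)=c(a+b)+c'$ with $c>0$. The conditional density of $U_k$ given the alleles of gene $k$ therefore depends only on their total $z$. It is proportional to
\[
\exp\{\iota_k(u)(cz+c')-\kappa_k(\iota_k(u))\},\qquad 0\le u\le1.
\]
Its quantile function $q(\cdot\mid z)$ is continuous in $z$, and different values of $z$ give different laws. In the second model, take $\lambda_j=\iota_j\{q(U_j\mid\mu_k)\}$. This model has the edge $k\to j$ and satisfies Assumption~\ref{as:edge}.

The triple $(\mu_{k1},\mu_{k2},\lambda_j)$ has the same law in both models, and the genes other than $j,k$ are independent of these two. So the counts have the same law. In both models each activity is uniform on an interval, so Assumption~\ref{as:nq} holds.
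\end{proof}

\section{Proof of Theorem~\ref{thm:dyn}}

The counts determine the law of $(\ell\mu_{jh}(0))_{j,h}$. They therefore determine the joint law of $\log\{\ell\mu_k(0)\}$ and $\Delta_j(0)=\log\{\mu_{j1}(0)/\mu_{j2}(0)\}$. This gives $m_j$, $v_j$, $\Phi_{kj}$ and $\psi_j$.

Let $S_j=\log(e^{\epsilon_{j1}}+e^{\epsilon_{j2}})=\epsilon_{j2}+V(\Delta_j)$. Then $\log\mu=\Theta*\log\mu+U+S$. All three processes are bounded in $L^1$, so we may convolve with $H$ to get
\[
\log\{\ell\mu_k(0)\}=\log\ell+\sum_l\int\{U_l(-u)+S_l(-u)\}\,H_{kl}(du).
\]
Every term except the one containing $S_j$ is integrable and independent of $\zeta_j$. Such terms contribute a constant to $\Phi_{kj}(x)$.

Reweighting by $e^{x\zeta_j-x^2/2}$ shifts the mean of a variable that is jointly Gaussian with $\zeta_j$ by $x$ times its covariance with $\zeta_j$, and leaves its variance unchanged. Hence $\epsilon_{j2}(-u)$ contributes an affine function of $x$, with coefficients bounded in $u$. Under the reweighting, $\Delta_j(-u)$ has law $N(m_j+v_jr_j(u)x,\,v_j^2)$. Therefore
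\[
\Phi_{kj}(x)=c_0+c_1x+\int\psi_j\{r_j(u)x\}\,H_{kj}(du)
\]
for some constants $c_0,c_1$. Fubini's theorem applies because $\E|S_j(-u)e^{x\zeta_j}|$ is bounded in $u$.

We have $0<V'<1$ and $0<V''(y)\le e^{-|y|}$. So $\psi_j'$ is bounded, and $0<\psi_j''(x)\le C_je^{-v_j|x|}$ for a constant $C_j$. Differentiating twice gives
\[
\Phi_{kj}''(x)=\int r_j(u)^2\,\psi_j''\{r_j(u)x\}\,H_{kj}(du).
\]
For $0\le s<2$, the integral $\int_0^\infty x^{1-s}\psi_j''(x)\,dx$ is finite and positive. For $0<r\le1$, a change of variables gives
\[
\int_0^\infty x^{1-s}r^2\psi_j''(rx)\,dx=r^s\int_0^\infty x^{1-s}\psi_j''(x)\,dx.
\]
Since $r^s\le1$ and $H_{kj}$ is finite, Fubini's theorem yields \eqref{eq:mellin}.

Taking $s=0$ identifies $\bar H$. Total mass is multiplicative under convolution, so $\bar H(I-\bar\Theta)=I$. This proves (a).

For $0<s<2$, the left side of \eqref{eq:mellin} is the Laplace transform of the image of $H_{kj}$ under $u\mapsto-\log r_j(u)$. If two finite signed measures have the same transform there, apply (L) to the positive and negative parts of their difference to see that they are equal. So the image is identified. If $r_j$ is known and strictly decreasing, the map is a known continuous injection, and $H_{kj}$ is identified. Convolution inverses are unique, so $\Theta$ is identified as well. This proves (b).\qed

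\section{Proof of Theorem~\ref{thm:partial}}

Put $S_j=\log(e^{\epsilon_{j1}}+e^{\epsilon_{j2}})$ for $j\in\mathcal R$, and $S_j=0$ otherwise. Then
\begin{equation}\label{eq:red}
\log\mu=BU+\sum_{k\in\mathcal R}S_kBe_k+\sum_{k\in\mathcal P}\tau_kD_kBe_k,
\end{equation}
and $B_{kk}=1$ by acyclicity.

\emph{Step 1: the columns in $\mathcal C$ are identified.} For $k\in\mathcal P$, the law of $\log\mu$ given $D=e_k$ is the control law translated by $\tau_kBe_k$. A probability law is not invariant under any nonzero translation, so this vector is identified. Dividing by its $k$th entry gives $Be_k$.

For $k\in\mathcal R\setminus\mathcal P$, we use the control cells and the theorem of \citet{lukacs}: for independent, non-degenerate, positive random variables, the sum is independent of the ratio if and only if both have gamma laws with a common scale. Thus $S_k$ and $\Delta_k=\log(\mu_{k1}/\mu_{k2})$ are dependent. For bounded measurable $\varphi$, put
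\[
q_\varphi(s)=\E[e^{isS_k}\varphi(\Delta_k)]\big/\E[e^{isS_k}].
\]
The numerator and denominator are analytic in a strip around the real axis, because $|S_k|\le\log2+|\epsilon_{k1}|+|\epsilon_{k2}|$. If every $q_\varphi$ were constant near $0$, the numerator would equal $\E[e^{isS_k}]\,\E\varphi(\Delta_k)$ for all real $s$. That would imply independence. So we may fix $\varphi$ with $q_\varphi$ non-constant near $0$.

The other terms of \eqref{eq:red} are independent of $(S_k,\Delta_k)$. Hence, for $t\in\R^p$ near $0$,
\[
\frac{\E[e^{it^\top\log\mu}\varphi(\Delta_k)]}{\E[e^{it^\top\log\mu}]}=q_\varphi(t^\top Be_k).
\]
The left side is identified, and its gradient is nonzero at points arbitrarily close to $0$. In any compatible model this gradient is a multiple of the $k$th column of that model's matrix $B$. Normalizing the $k$th entry identifies $Be_k$. Thus every compatible $\Theta'$ satisfies \eqref{eq:idset}.

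\emph{Step 2: nothing else is identified.} Let $\Theta'$ be acyclic and satisfy \eqref{eq:idset}. Keep $\tau$ and the noise variables, and set $U'=(I-\Theta')BU$. By \eqref{eq:red}, the new model has the same totals. It also has the same alleles, since $\log\mu_{jh}=\log\mu_j-S_j+\epsilon_{jh}$.

\emph{Step 3: uniqueness.} Suppose that $n\notin\mathcal C$ and that some $j\ne n$ is not an ancestor of $n$. For $t\in\R$, let
\[
\Theta'=\Theta+t\,e_je_n^\top(I-\Theta).
\]
This matrix satisfies \eqref{eq:idset}, since $e_n^\top(I-\Theta)Be_k=0$ for $k\ne n$. Any new edge points from $n$ or a parent of $n$ into $j$. There is no directed path from $j$ to these genes, so $\Theta'$ is acyclic. The choice of $t$ makes the edge $n\to j$ present or absent. Such a pair $(n,j)$ exists except in the two cases stated in the theorem.

If $\mathcal C=[p]$, then \eqref{eq:idset} gives $\Theta'=\Theta$. Finally, let $\mathcal C=[p]\setminus\{n\}$, with $n$ a descendant of all other genes. Then \eqref{eq:idset} gives $\Theta'=\Theta+y\,e_n^\top(I-\Theta)$ for some vector $y$. Gene $n$ has no children in $\Theta$, so $y$ is the $n$th column of $\Theta'$, and $y_n=0$.

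Suppose that $y_j\ne0$, so that $\Theta'$ has the edge $n\to j$. Take a longest directed path from $j$ to $n$ in $\Theta$. Each edge $k\to l$ on it is the only directed path from $k$ to $l$; compare the exclusive paths of \citet{park}. Hence $B_{lk}=\theta_{lk}\ne0$. As $k\in\mathcal C$, the matrix $(I-\Theta')^{-1}$ has the same nonzero entry, so $l$ is a descendant of $k$ in $\Theta'$. Then $n$ is a descendant of $j$ in $\Theta'$, which creates a cycle. Thus $y=0$.\qed

\section{Proof of Theorem~\ref{thm:rate}}\label{s:rate}

\emph{The moment identities.} By \eqref{eq:pois},
\[
a_{hh'}=\E[\ell^2\mu_{jh}\mu_{jh'}],\qquad b_{hh'}=\E[\ell^3\mu_{jh}\mu_{jh'}\mu_k].
\]
By \eqref{eq:red} and $B_{jj}=1$, the triple $(\ell,\,L_j,\,\log\mu_k-B_{kj}S_j)$ is independent of $(\epsilon_{j1},\epsilon_{j2})$. Its contribution cancels from each ratio in \eqref{eq:mom}. Log-normal moments give $a_{11}/a_{12}=e^{m_j+\sigma_j^2}$ and $a_{22}/a_{12}=e^{-m_j+\sigma_j^2}$, which proves the first two identities.

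Let $\Sigma=\epsilon_{j1}+\epsilon_{j2}$. It is independent of $\Delta_j$, because the two variances are equal. We have
\[
e^{2\epsilon_{j1}}+e^{2\epsilon_{j2}}=2e^{\Sigma}\cosh\Delta_j,\qquad
e^{S_j}=2e^{\Sigma/2}\cosh(\Delta_j/2).
\]
The factors involving $\Sigma$ cancel, which proves the third identity.

The derivative $\partial_\beta\Psi$ is the covariance of $\cosh\Delta$ and $\log\cosh(\Delta/2)$ under the law of $\Delta$ reweighted by $\cosh^\beta(\Delta/2)$. Both are strictly increasing functions of $|\Delta|$, so $\partial_\beta\Psi>0$. On the compact parameter range of $\mathcal M$, this derivative is bounded away from zero and $\Psi$ is Lipschitz.

\medskip\noindent\emph{Part (a).} Below, $C_1,C_2,\dots$ depend only on $M$ and $d$. Put $\eta=\{\log(p/\delta)/N\}^{1/2}$.

There are $3p^2$ moments to estimate. Each lies in $[e^{-3M},C_1]$, by the inequalities of Jensen and H\"older. The sixth-moment bound and H\"older's inequality show that each of the corresponding products of counts has variance at most $C_1$. The median-of-means estimator with $\lceil8\log(1/\delta')\rceil$ blocks has error at most an absolute constant times $\{\mathrm{variance}\cdot\log(1/\delta')/N\}^{1/2}$, with probability at least $1-\delta'$ \citep[Theorem~2]{lugosi}. By a union bound, all moment errors are at most $C_2\eta$ with probability at least $1-\delta$. We work on this event.

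The errors in $\hat m_j$, $\hat\sigma_j$ and the estimated ratio are at most $C_3\eta$. By the minimizing property of $\hat B_{kj}$,
\[
|\Psi(\hat B_{kj};\hat m_j,\hat\sigma_j)-\Psi(B_{kj};\hat m_j,\hat\sigma_j)|\le C_4\eta.
\]
The lower bound on $\partial_\beta\Psi$ now gives $\max_{j,k}|\hat B_{kj}-B_{kj}|\le C_5\eta$.

Let $\theta_j^\top$ be row $j$ of $\Theta$. It is feasible and satisfies $(e_j-\theta_j)^\top B=e_j^\top$. Every feasible $\theta$ has $\|e_j-\theta\|_1\le1+dM$. So the minimum value of the objective is at most $(1+dM)C_5\eta$, and $u=\hat\theta_j-\theta_j$ satisfies
\[
\|u^\top B\|_\infty\le2(1+dM)C_5\eta.
\]
The support $J$ of $u$ has at most $2d$ elements. In a topological order, $B_{JJ}$ is triangular with unit diagonal and entries bounded by $M$. Back substitution gives
\[
\|u\|_\infty\le(1+M)^{2d}\|u^\top B\|_\infty\le C_6\eta.
\]
For $C$ large enough, $C_6\eta<\theta_{\min}/2$, and thresholding recovers every parent set.

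\medskip\noindent\emph{Part (b).} Take $U=0$, $\ell=1$ and standard Gaussian noise. Consider the $p-1$ models with the single edge $1\to j$ and coefficient $\theta_{\min}$. They lie in $\mathcal M$ if $M_0$ is large enough. In each, both log alleles of gene $j$ are shifted by $\theta_{\min}S_1$. The Kullback--Leibler divergence from the model with no edges is therefore $\theta_{\min}^2\E S_1^2$ per cell for the expression levels, and no larger for the counts. Fano's inequality gives
\[
N\theta_{\min}^2\,\E S_1^2\ge\tfrac34\log(p-1)-\log2,
\]
which proves the claim for $p\ge4$.

\medskip\noindent\emph{Part (c).} We use the exchange of a noise term with a confounder, as in \citet{hoyer}. Take $\ell=1$, standard Gaussian noise and $\theta=\theta_{\min}$. Form $\lfloor p/2\rfloor$ disjoint pairs $(k,k')$, and let the $\tilde S_k$ be independent copies of the $S_k$. The base model has no edges and $(U_k,U_{k'})=(\tilde S_k,\theta\tilde S_k)$ on each pair. For one chosen pair, the alternative model has the edge $k\to k'$ with coefficient $\theta$, and $(U_k,U_{k'})=(\tilde S_k,-\theta\tilde S_k)$. All these models lie in $\mathcal M$ if $M_0$ is large enough.

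When $D_k=0$, the pair $(\log\mu_k,\log\mu_{k'})$ equals
\[
(S_k+\tilde S_k,\ \theta\tilde S_k+S_{k'}+\tau_{k'}D_{k'})
\quad\text{or}\quad
(S_k+\tilde S_k,\ \theta S_k+S_{k'}+\tau_{k'}D_{k'})
\]
in the base and alternative models, respectively. These have the same law. So the two experiments can be coupled to agree until gene $k$ is first perturbed.

Under the base model, some pair has its gene $k$ perturbed with probability at most $N/\lfloor p/2\rfloor$. This bounds the total variation distance between the two experiments for that pair. Success with probability $3/4$ under both models requires a distance of at least $1/2$. Hence $N\ge\lfloor p/2\rfloor/2$.\qed

\medskip
The same pair of models shows that the gamma exception in Theorem~\ref{thm:partial} is real. If $k$ is an unperturbed gamma gene, then $\Delta_k$ is independent of $S_k$. The two models then have the same law even when all alleles are observed.

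\end{document}
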